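\documentclass{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Codimension Three Regularity in Singular Ambient Manifolds]{A Short Proof of Codimension Three Regularity for Minimizing Hypersurfaces in Singular Ambient Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{49Q05, 53A10, 28A75}

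\keywords{Area-minimizing hypersurface, singular set, scalar curvature, cone splitting, logarithmic cutoff.}

\begin{abstract}
We give a short proof of Y.~Wang's theorem that an area-minimizing hypersurface is smooth outside a set of codimension 3 in a class of singular spaces whose tangent cones have nonnegative scalar curvature. Two blow-ups reduce the theorem to a question about three-dimensional cones, which one test function settles. There is no induction on the dimension, and the inductive hypothesis in the definition of the class is not needed.
\end{abstract}

\maketitle

\section{Introduction}

By the work of De Giorgi, Fleming, Almgren, Simons and Federer, an area-minimizing hypersurface $\Sigma^n$ in a smooth Riemannian manifold has no interior singularities if $n\le 6$, and has an interior singular set of Hausdorff dimension at most $n-7$ otherwise (see \cite{Federer}, \cite[\S37]{Simon}). We call this the classical regularity theorem. If the ambient space is singular, the remaining question is how much of its singular set $\Sigma$ can meet.

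The model case is a two-dimensional cone of angle less than $2\pi$, where no shortest path passes through the vertex. Morgan studied cones over round spheres \cite{Morgan02} and showed that minimizing surfaces avoid the vertices of three-dimensional convex polytopes \cite{Morgan04}. Wang \cite{Wang} introduced a class $\mathcal F_n$ of singular spaces whose tangent cones have nonnegative scalar curvature, and proved the following result. The purpose of this paper is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem 1.1]{Wang}}]\label{main}
Suppose that $M^{n+1}\in\mathcal F_n$ satisfies condition (6a) of Definition \ref{admissible}. Then every area-minimizing hypersurface $\Sigma^n$ in $M$ has $\dim\Sing\Sigma\le n-3$. If $n=2$, then $\Sing\Sigma$ is empty.
\end{theorem}

\begin{remark}
We do not use condition (5) in the definition of $\mathcal F_n$, which concerns iterated tangent cones and drives the induction in \cite{Wang}. We read the theorem with two conventions on which Wang's proof also relies: a point with a Euclidean tangent cone is regular, and $\Sigma$ decomposes locally into boundaries. Section 5 shows that the statement is false without either of them.
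\end{remark}

Under lower Ricci bounds, singular sets of perimeter minimizers were estimated by Mondino and Semola \cite{MS} and by Fiorani, Mondino and Semola \cite{FMS}. Cucinotta and Fiorani \cite{CF} treated two-sided Ricci bounds. These results do not cover $\mathcal F_n$, and the only earlier proof of Theorem \ref{main} that we know is the one in \cite{Wang}.

From that proof we keep the general plan: blow up the ambient space, use monotonicity in the limit cone, and exclude minimizing cones $C(\Gamma)\subset C(N^2)$ by comparison geometry along the geodesic $\Gamma$. Like Wang, we take a density estimate from \cite{KKLS}. Three steps become simpler.

First, minimality is equivalent to an inequality for test functions supported in the regular part (Lemma \ref{test}). Compactness then follows from lower semicontinuity, with no slicing or gluing of currents. The competitor behind this inequality is standard; see for instance \cite[Section 4]{KKLS}.

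Second, the cone $C(\Gamma)$ is excluded in \cite{Wang} by a stability argument, followed by the gluing of a catenoid to a disk, second order expansions of both areas, and an isoperimetric inequality with its equality case. We replace all of this by one test function (Section 3). It pushes $C(\Gamma)$ a unit distance in the normal direction and cuts off logarithmically. Its ingredients are classical: the cutoff used for stable surfaces \cite{FS}, and the simplest case of the Heintze--Karcher comparison \cite{HK}. The resulting rigidity is a conical counterpart of the splitting theorems of Anderson and Rodr\'iguez \cite{AR} and Liu \cite{Liu}. Parabolicity and a distance function are also combined in \cite{CM}.

Third, a single blow-up at a well chosen point already has all the translation symmetry that is needed (Lemma \ref{split}). We apply this once to $M$ and once to the minimizer (Section 4). The lemma is a version of the cone splitting principle of Federer and Almgren (see \cite{Federer}, \cite{White}, \cite{CN}), and the choice of point is in the spirit of Preiss's theorem on iterated tangent measures \cite{Preiss}. See \cite{DeMasi} for a related stratification of measures with unique blow-ups.

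\section{Preliminaries}

Throughout, $n\ge2$, and all balls are open Euclidean balls in a fixed $\RR^\ell$. For a closed set $X\subset\RR^\ell$, let $\Reg X$ be the set of points near which $X$ is a smooth $(n+1)$-dimensional submanifold, with the induced metric. Put $\Sing X=X\setminus\Reg X$ and $\mu_X=\HH^{n+1}\llcorner X$. We call $X$ a \emph{manifold with singularities} if $\Reg X$ is dense in $X$ and $\HH^n(\Sing X)=0$.

We write $X_j\to X$ for $C^1$ convergence away from $\Sing X$. This means that, locally in $\RR^\ell\setminus\Sing X$ and for large $j$, the set $X_j$ is the graph over $X$ of a smooth normal field, and that these fields tend to $0$ in $C^1$.

\begin{definition}[{\cite[Definition 2.1]{Wang}}]\label{admissible}
The hypotheses on $M$ in Theorem \ref{main}, in Wang's numbering, are as follows.
\begin{enumerate}
\item[(1)] $M$ is a manifold with singularities and $\Reg M$ is orientable.
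\item[(2)] For all $p\in M$ and $r_j\to0$, a subsequence of $(M-p)/r_j$ converges as currents to a cone $C$, called a tangent cone, and $\Reg C$ is connected and orientable.
\item[(3)] $\Reg C$ has nonnegative scalar curvature.
\item[(4)] Along that subsequence, $(M-p)/r_j\to C$ in the above sense.
\item[(5)] The tangent cones of $C$ away from $0$ have the form $\RR\times\bar C$ with $\bar C\in\mathcal F_{n-1}$. (This will not be used.)
\item[(6)] There is $\Lambda$ such that $\mu_M(B_r(x))\le\Lambda r^{n+1}$ for all $x$ and $r$.
\item[(6a)] $\dim\Sing C\le n-2$ for every tangent cone $C$.
\item[(7)] $\mu_M$ is doubling and $M$ supports a $(1,1)$-Poincar\'e inequality.
\end{enumerate}
\end{definition}

The two conventions mentioned in the introduction are these.
\begin{enumerate}
\item[(A)] A point of $M$ at which some tangent cone is isometric to $\RR^{n+1}$ is a regular point. This is used in the proof of \cite[Corollary 3.7]{Wang}.
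\item[(B)] An area-minimizing hypersurface is an integral $n$-current $\Sigma$ in $M$ which minimizes mass under compactly supported changes in $M$, and which decomposes locally into boundaries, as in \cite[Section 2.4]{Wang}. That is, each point of $\spt\Sigma\setminus\spt\partial\Sigma$ has a neighborhood $\Omega$ such that $\Sigma=\partial(\llbracket M\rrbracket\llcorner u)$ in $\Omega\cap\Reg M$ for some integer-valued $u\in BV_{loc}(\Omega\cap\Reg M)$.
\end{enumerate}
As usual, $\Sing\Sigma$ consists of the points of $\spt\Sigma\setminus\spt\partial\Sigma$ near which $\spt\Sigma$ is not a smooth submanifold.

Let $\MM$ be the set of Radon measures $\mu$ on $\RR^\ell$ with $\mu(B_r(x))\le\Lambda r^{n+1}$ for all $x$ and $r$. It is compact and metrizable under weak convergence, and its elements vanish on $\HH^{n+1}$-null sets. From now on, $X$ and $X_j$ denote manifolds with singularities whose measures lie in $\MM$. By (4), (6) and (6a), this includes the rescalings and the tangent cones of $M$.

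\subsection{Minimizing Sets}
Let $\Omega\subset\RR^\ell$ be open. For $v\in BV_{loc}(\Omega\cap\Reg X)$, we extend the variation measure $|Dv|$ by zero to $\Sing X$. For a set $E\subset X$ with $\chi_E$ in this space, put $P_E=|D\chi_E|$ and $\partial E=\Omega\cap\spt P_E$. We say that $E$ is \emph{minimizing} in $\Omega$ if $P_E$ is locally finite in $\Omega$ and $P_E(W)\le P_F(W)$ whenever $W$ is open and $E\triangle F\Subset W\Subset\Omega$. If $\Omega$ is not mentioned, it is $\RR^\ell$.

The singular set is removed by the usual cutoffs. Cover a given compact part of $\Sing X$ by finitely many balls $B_{r_k}(x_k)$, centered on it, with $\sum r_k^n<1/i$. Let $\zeta_i$ be the product of the functions $\min\{1,(|x-x_k|/r_k-1)_+\}$. Then $\zeta_i$ vanishes near that compact set, and
\begin{equation}\label{cutoff}
0\le\zeta_i\le1,\qquad \zeta_i\to1\ \text{ on }\Reg X,\qquad \int|\nabla\zeta_i|\,d\mu_X\le\frac{2^{n+1}\Lambda}{i}.
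\end{equation}

\begin{lemma}\label{test}
A set $E$ with $\chi_E\in BV_{loc}(\Omega\cap\Reg X)$ is minimizing in $\Omega$ if and only if
\begin{equation}\label{min}
\int\eta\,dP_E\le\int\eta\,d|Dv|+\int|\chi_E-v|\,|\nabla\eta|\,d\mu_X
\end{equation}
for all $v\in BV_{loc}(\Omega\cap\Reg X;[0,1])$ and all Lipschitz $\eta\ge0$ with compact support in $\Omega\cap\Reg X$. In that case \eqref{min} also holds when $\eta$ has compact support in $\Omega\cap X$, and the choice $v=1/2$ gives
\begin{equation}\label{trace}
2\int\eta\,dP_E\le\int|\nabla\eta|\,d\mu_X.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be minimizing. We may assume $\eta\le1$. Put $w=\eta v+(1-\eta)\chi_E$, and take an open $W$ with $\spt\eta\subset W\Subset\Omega\setminus\Sing X$. The sets $\{w>\tau\}$, $0<\tau<1$, are competitors for $E$. By the coarea formula and the product rule,
\[
P_E(W)\le|Dw|(W)\le\int\eta\,d|Dv|+\int_W(1-\eta)\,dP_E+\int|\chi_E-v|\,|\nabla\eta|\,d\mu_X,
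\]
which is \eqref{min}.

Conversely, assume \eqref{min}. Applying it to $\zeta_i\eta$ and using \eqref{cutoff} and Fatou's lemma, we obtain it for $\eta$ with compact support in $\Omega\cap X$. Then \eqref{trace} shows that $P_E$ is locally finite. If $E\triangle F\Subset W$, take $v=\chi_F$, and take $\eta\le1$ supported in $W$ and equal to $1$ near $\overline{E\triangle F}$. The last term of \eqref{min} vanishes. Adding $\int_W(1-\eta)\,dP_E=\int_W(1-\eta)\,dP_F$ gives $P_E(W)\le P_F(W)$.
\end{proof}

\subsection{Compactness of Minimizing Sets}

\begin{lemma}\label{cpt}
Let $X_j\to X$, and let $E_j\subset X_j$ be minimizing in $B_{R_j}(0)$, where $R_j\to\infty$. Then $\mu_{X_j}\rightharpoonup\mu_X$, and along a subsequence $\mu_{X_j}\llcorner E_j\rightharpoonup\mu_X\llcorner F$ for some minimizing set $F\subset X$.
\end{lemma}

\begin{proof}
On each relatively compact open subset of $\Reg X$, use the graphs to pull back $E_j$ and the metric of $X_j$. The metrics converge uniformly, and \eqref{trace} bounds the perimeters locally. So a subsequence of $\chi_{E_j}$ converges to some $\chi_F$ in $L^1_{loc}(\Reg X)$. Fix $v$ and $\eta$, with $\spt\eta\subset\Reg X$, in \eqref{min} for $E_j$. The right side converges and the left side is lower semicontinuous. Hence $F$ is minimizing by Lemma \ref{test}.

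Both weak convergences are now clear on $\RR^\ell\setminus\Sing X$. They hold on $\RR^\ell$ because every subsequential limit lies in $\MM$, and so vanishes on $\Sing X$.
\end{proof}

\subsection{Density Estimates}
Condition (7) enters only through the following theorem of Kinnunen, Korte, Lorent and Shanmugalingam. It holds in every complete metric space with a doubling measure and a $(1,1)$-Poincar\'e inequality.

\begin{lemma}[{\cite[Theorem 4.2]{KKLS}}]\label{density}
There is $\gamma>0$ such that, if $E\subset M$ is minimizing in $\Omega$, $x\in\partial E$, $B_{2r}(x)\subset\Omega$ and $r<\operatorname{diam}(M)/3$, then
\[
\gamma\le\frac{\mu_M(E\cap B_r(x))}{\mu_M(B_r(x))}\le1-\gamma.
\]
\end{lemma}

In \cite{KKLS}, perimeter is defined by relaxing the integral of upper gradients under $L^1$ convergence. This agrees with our perimeter on $\Reg M$. It assigns no mass to $\Sing M$, as one sees by multiplying $[0,1]$-valued approximating functions on $\Reg M$ by the cutoffs \eqref{cutoff}.

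\subsection{Hausdorff Measure and Symmetric Blow-ups}
For $\mu\in\MM$, define $\mu_{x,r}\in\MM$ by $\mu_{x,r}(A)=r^{-n-1}\mu(x+rA)$. This depends continuously on $(\mu,x,r)$. A \emph{blow-up} of $\mu$ at $x$ is a limit of $\mu_{x,r_j}$ with $r_j\to0$. A measure $\sigma$ is \emph{conical} if $\sigma_{0,r}=\sigma$ for all $r>0$. The conical measures form a closed set $\mathcal C\subset\MM$.

\begin{lemma}\label{split}
Let $\mu\in\MM$ and $s\ge0$. Let $Z$ be a compact set with $\HH^s(Z)>0$ such that all blow-ups of $\mu$ at points of $Z$ are conical. Then there are $p\in Z$, $r_j\to0$ and a compact set $Z'$ with $\HH^s(Z')>0$ such that:
\begin{enumerate}
\item[(i)] each point of $Z'$ is a limit of points $q_j\in(Z-p)/r_j$;
\item[(ii)] $\mu_{p,r_j}$ converges to a measure which is invariant under translation by the linear span of $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=0$, take $Z'=\{0\}$. Let $s>0$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, $Z$ carries a nonzero finite measure which vanishes on $\HH^s$-null sets. The functions $x\mapsto\sup_{r<1/i}\dist(\mu_{x,r},\mathcal C)$ are lower semicontinuous, and they tend to $0$ on $Z$ since $\MM$ is compact. By Egorov's theorem, they tend to $0$ uniformly on a compact set $Z_0\subset Z$ with $\HH^s(Z_0)>0$.

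By the upper density theorem for Hausdorff content \cite[Proposition 11.3]{Giusti}, there are $p\in Z_0$, $r_j\to0$ and $c>0$ such that the sets $Z_j=\overline{B_1(0)}\cap(Z_0-p)/r_j$ satisfy $\HH^s_\infty(Z_j)\ge c$. Along a subsequence, $\mu_{p,r_j}\rightharpoonup\sigma\in\mathcal C$, and $Z_j$ converges to a compact set $Z'$ in Hausdorff distance. An open cover of $Z'$ covers $Z_j$ for large $j$, so $\HH^s_\infty(Z')\ge c$.

Let $q\in Z'$, say $q=\lim(x_j-p)/r_j$ with $x_j\in Z_0$. Then $\sigma_{q,1}=\lim\mu_{x_j,r_j}$ is conical, by the uniform convergence on $Z_0$. Hence, for all Borel sets $A$ and all $t>0$,
\[
\sigma(q+tA)=t^{n+1}\sigma(q+A)=\sigma(tq+tA).
\]
So $\sigma$ is invariant under translation by $(1-t)q$. These vectors generate the span of $Z'$ as a group.
\end{proof}

\section{The Two-dimensional Case}

For a closed surface $N$, let $C(N)$ be the cone with metric $dr^2+r^2g_N$. Its scalar curvature is $2(K-1)/r^2$, where $K$ is the Gauss curvature of $N$. The only consequence of minimality that we need for a cone $C(\Gamma)$ over geodesics is \eqref{trace}.

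\begin{theorem}\label{cone}
Let $N$ be a closed connected surface with $K\ge1$, and let $\Gamma\subset N$ be a nonempty finite union of disjoint simple closed geodesics. Suppose that
\begin{equation}\label{trace3}
2\int_{C(\Gamma)}\eta\le\int_{C(N)}|\nabla\eta|
\end{equation}
for every compactly supported Lipschitz function $\eta\ge0$ on $C(N)$. Then $K\equiv1$.
\end{theorem}

\begin{proof}
Let $t=\dist_N(\cdot,\Gamma)$. Let $U$ be the unit normal bundle of $\Gamma$, a double cover of $\Gamma$ with length element $d\theta$. Let $c(\theta)$ be the distance to the cut locus of $\Gamma$ in the direction $\theta\in U$. The normal exponential map identifies $\{(t,\theta):0<t<c(\theta)\}$ with an open subset of $N$ of full measure, on which
\[
g_N=dt^2+h^2d\theta^2,\qquad h>0,\qquad h_{tt}=-Kh,\qquad h|_{t=0}=1,\qquad h_t|_{t=0}=0.
\]
Since $K\ge1$, Sturm comparison gives $c\le\pi/2$ and $h\le\cos t$. Put $J=h/\cos t$ for $t<c(\theta)$, and $J=0$ for $c(\theta)\le t<\pi/2$. Thus $0\le J\le1$.

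The functions $\rho=r\cos t$ and $z=r\sin t$ are Lipschitz on $C(N)$. In the coordinates $(\rho,z,\theta)$, the metric of the cone is
\[
d\rho^2+dz^2+J^2\rho^2d\theta^2 .
\]
Its volume is therefore $J\,dm$, where $dm=\rho\,d\rho\,dz\,d\theta$ on $(0,\infty)^2\times U$.

For $R>1$, define
\[
\varphi(\rho)=\min\Big\{1,\Big(2-\frac{\ln\rho}{\ln R}\Big)_+\Big\},\qquad \eta=\big(\varphi(\rho)-z\big)_+ .
\]
Then $\eta$ has compact support, and $\int_0^\infty\varphi'^2\rho\,d\rho=1/\ln R$. On $C(\Gamma)$ we have $\eta=\varphi(\rho)$. As $U$ covers $\Gamma$ twice, \eqref{trace3} gives
\[
\int_{\{z<\varphi\}}dm\le\int_{\{z<\varphi\}}\sqrt{1+\varphi'^2}\,J\,dm\le\int_{\{z<\varphi\}}\Big(J+\frac{\varphi'^2}{2}\Big)dm.
\]
Consequently,
\[
0\le\int_{\{\rho<R,\ z<1\}}(1-J)\,dm\le\frac{\operatorname{Length}(\Gamma)}{\ln R}.
\]
Letting $R\to\infty$, we find $J=1$ almost everywhere in $\{z<1\}$. This set contains $\{r<1\}$, and $J$ does not depend on $r$. So $h=\cos t$, and $K=-h_{tt}/h=1$ on a dense subset of $N$.
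\end{proof}

\section{Regularity Results}

We first show that blow-ups of a minimizer at the vertex of a cone are cones.

\begin{lemma}\label{mono}
Let $X$ be a cone with vertex $0$, and let $F\subset X$ be minimizing. Then every blow-up of $\mu_X\llcorner F$ at $0$ is conical, and equals $\mu_X\llcorner G$ for a minimizing set $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{cpt}, a blow-up has the form $\mu_X\llcorner G$, where $G$ is minimizing and is the limit of sets $F_j=F/r_j$ with $r_j\to0$.

The flow of a smooth compactly supported radial field $\xi(|x|)x$ preserves $X$ and $\Reg X$. So the reduced boundary of $F$ has zero first variation along such fields. The usual proof of the monotonicity formula \cite[\S17]{Simon} uses no other fields. Since $x$ is tangent to $\Reg X$, it gives
\[
\frac{P_F(B_r)}{r^n}+\int_{B_1\setminus B_r}\frac{(x\cdot\nu)^2}{|x|^{n+2}}\,dP_F=P_F(B_1),\qquad 0<r<1,
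\]
where $B_r=B_r(0)$ and $\nu$ is the unit normal of $F$ in $X$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac1{r^{n+1}}\int_{B_r}|x\cdot\nu|\,dP_F\Big)^2\le P_F(B_1)\int_{B_r}\frac{(x\cdot\nu)^2}{|x|^{n+2}}\,dP_F\longrightarrow0\qquad\text{as }r\to0.
\]
After rescaling, this says that the measures $x\cdot D\chi_{F_j}$ tend to zero on bounded sets. Hence $x\cdot D\chi_G=0$ on $\Reg X$, and $G$ is dilation invariant up to a null set.
\end{proof}

\begin{prop}\label{sets}
Let $E\subset M$ be minimizing in $\Omega$. If $s\ge0$ and $s>n-3$, then $\HH^s(\partial E\cap\Sing M)=0$.
\end{prop}

\begin{proof}
Otherwise there is a compact set $Z\subset\partial E\cap\Sing M$ with $\HH^s(Z)>0$.

\emph{Step 1: blow up the space.} By (2), (4) and Lemma \ref{cpt}, the blow-ups of $\mu_M$ are the measures of tangent cones, so they are conical. Apply Lemma \ref{split} to $\mu_M$ and $Z$. We obtain $p$, $r_j$, $Z'$, and a tangent cone $C$ at $p$ which is invariant under translation by $V=\operatorname{span}Z'$. Since $\HH^s(Z')>0$, we have $\dim V\ge n-2$.

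As $p$ is singular, $C$ is not a plane, so $0\in\Sing C$. Thus $V\subset\Sing C$. A singular point $x\notin V$ would give the singular half-space $V+\RR_+x$. So (6a) forces $\Sing C=V$ and $\dim V=n-2$. Therefore
\[
C=V\times C(N)
\]
for a smooth closed surface $N$. By (2) and (3), $N$ is connected and orientable, and $K\ge1$.

By Lemma \ref{cpt}, a subsequence of $(E-p)/r_j$ converges to a minimizing set $F\subset C$. Spheres centered on $V$ are $\mu_C$-null. So by Lemma \ref{split}(i), the estimate of Lemma \ref{density} passes to the limit:
\begin{equation}\label{nontrivial}
\gamma\le\frac{\mu_C(F\cap B_r(q))}{\mu_C(B_r(q))}\le1-\gamma\qquad\text{for all }q\in Z',\ r>0.
\end{equation}

\emph{Step 2: blow up the set.} Every point of $Z'\subset V$ is a vertex of $C$. By Lemma \ref{mono}, we can apply Lemma \ref{split} to $\mu_C\llcorner F$ and $Z'$. The resulting set $Z''$ lies in $V$ and has $\HH^s(Z'')>0$, so it spans $V$. We obtain a minimizing set $G\subset C$ which is invariant under dilations and under translation by $V$.

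By \eqref{nontrivial}, neither $G$ nor its complement is null. Since $\Reg C$ is connected, $\partial G$ meets $\Reg C$. A singular point of $\partial G$ in $\Reg C$ would have an $(n-1)$-dimensional orbit of singular points, which the classical regularity theorem excludes. So $\partial G$ is a smooth minimal hypersurface in $\Reg C$. It follows that $\partial G=V\times C(\Gamma)$, where $\Gamma$ is a nonempty finite union of disjoint simple closed geodesics of $N$.

\emph{Step 3: conclusion.} Let $\eta$ be as in Theorem \ref{cone}, and fix $0\le\psi\in C_c^\infty(V)$ with integral $1$. Apply \eqref{trace} to $G$ and the function $\psi(y/R)\eta(x)$ on $V\times C(N)$. Dividing by $R^{n-2}$ and letting $R\to\infty$ gives \eqref{trace3}. (If $n=2$, the two inequalities coincide.) By Theorem \ref{cone}, $K\equiv1$. Being orientable, $N$ is the unit sphere, so $C$ is isometric to $\RR^{n+1}$. By (A), this contradicts $p\in\Sing M$.
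\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement is local, so take $\Omega$ and $u$ as in (B), and put $E_k=\{u\ge k\}$ for $k\in\mathbb Z$. By the coarea formula and $\HH^n(\Sing M)=0$, the mass measure of $\Sigma$ in $\Omega$ is $\sum_kP_{E_k}$.

If $P_F$ is locally finite, multiplying test forms by the cutoffs \eqref{cutoff} shows that $\partial\llbracket F\rrbracket$ is an integral current with mass measure $P_F$. Comparing $\Sigma$ with $\Sigma-\partial\llbracket E_k\rrbracket+\partial\llbracket F\rrbracket$, we see that each $E_k$ is minimizing in $\Omega$. On compact subsets of $\Omega$, the measure of $\{|u|\ge|k|\}$ tends to $0$ as $|k|\to\infty$. So by Lemma \ref{density} the family $\{\partial E_k\}$ is locally finite, and $\Omega\cap\spt\Sigma=\bigcup_k\partial E_k$.

By Proposition \ref{sets}, the set $\Omega\cap\spt\Sigma\cap\Sing M$ has dimension at most $n-3$. For $n=2$ it is empty, since we may take $s=0$. In $\Reg M$, the classical regularity theorem applies.
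\end{proof}

\section{Examples}

This section is not used in the proof. We show that the bound is attained, and that conventions (A) and (B) are necessary. Let $C_0\subset\RR^4$ be the cone over a round $2$-sphere of radius less than $1$ in $S^3$.

\begin{example}
In \cite{Wang}, sharpness is deduced from an example of Morgan \cite{Morgan02}. A product also suffices. For $n\ge3$, let $M=\RR^{n-2}\times C_0$ and $E=\{y_1>0\}$, where $y_1$ is the first coordinate. Projection along the $y_1$-axis does not increase area, so $E$ is minimizing. Its boundary $\RR^{n-3}\times C_0$ has a singular set of dimension $n-3$.
\end{example}

\begin{example}
The map $\Phi(x)=3^{-1/2}(e^{i\sqrt3x_1},e^{i\sqrt3x_2},e^{i\sqrt3x_3})$ embeds the unit sphere $S^2$ isometrically in $S^5$. The cone over $\Phi(S^2)$ is isometric to $\RR^3$ and satisfies Definition \ref{admissible}. The cone over the image of the equator $\{x_3=0\}$ is minimizing in it. This cone is not a plane in $\RR^6$, so it is singular at $0$. Convention (A) rules out such singularities, which come only from the embedding.
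\end{example}

\begin{example}
In a smooth manifold, the decomposition in (B) always exists. We give a singular $M^5$ and a minimizing current for which the decomposition and the dimension bound both fail.

Replace the tip of $C_0$ by a handle, to get a connected oriented smooth $3$-manifold $Y\subset\RR^m$ which equals $C_0$ outside $B_1$ and contains a nonseparating sphere $S$. Let $A$ be a von Koch arc in the open unit disk $D\subset\RR^2$. Let $f\ge0$ be smooth, with zero set $A$, and equal to $1$ outside $D$. Put
\[
M=\{(y,x)\in\RR^2\times\RR^m: x\in f(y)Y\},\qquad\text{where }0\cdot Y=C_0.
\]
This agrees with $\RR^2\times C_0$ where $|x|\ge f(y)$, and $f=O(\dist(\cdot,A)^2)$. So $\Sing M=A\times\{0\}$, the tangent cone there is $\RR^2\times C_0$, and (1)--(6a) and (A) hold.

To check (7), put $\delta(y,x)=f(y)+|x|$. For a small $c>0$, the sets $M\cap B_{c\delta(a)}(a)$ are uniformly bi-Lipschitz to Euclidean balls. Any $a,b\in\Reg M$ are joined by a curve of length $\lesssim|a-b|$ along which $\delta$ is at least a fixed multiple of the length to the nearer end. Indeed, if they do not lie in one such ball, move outward in the fiber, then across, then inward. Hence $\mu_M(B_r(a))\approx r^5$. Chaining the Euclidean Poincar\'e inequality along these curves gives, for a function $u$ with upper gradient $g$ and almost all $a,b$ in a ball $B$,
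\[
|u(a)-u(b)|\lesssim\int_{\lambda B}g(w)\big(|w-a|^{-4}+|w-b|^{-4}\big)\,d\mu_M(w),
\]
with $\lambda$ fixed. Integrating in $a$ and $b$ yields (7).

Let $T_0$ be the image of $\llbracket D\times S\rrbracket$ under $(y,x)\mapsto(y,f(y)x)$. Let $T$ minimize mass among integral currents in $M$ with boundary $\partial T_0$. Choose a closed compactly supported $2$-form $\alpha$ on $Y$ with $\int_S\alpha=1$, and pull it back to $M\cap\{y\notin A\}$ by $x/f(y)$. With $\pi(y,x)=y$, the current $\pi_\#((T-T_0)\llcorner\alpha)$ is a $2$-cycle in the connected open set $\RR^2\setminus A$, and it has finite mass outside $D$. By the constancy theorem it vanishes.

Thus $\spt T$ meets $\{y\}\times f(y)\spt\alpha$ for every $y\in D\setminus A$, and so contains $A\times\{0\}$. These points are singular for $T$, because $\RR^2\times C_0$ contains no $4$-plane. Therefore $\dim\Sing T\ge\ln4/\ln3>1=n-3$.
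\end{example}

\begin{thebibliography}{99}

\bibitem{AR} M. Anderson and L. Rodr\'iguez, \emph{Minimal surfaces and 3-manifolds of non-negative Ricci curvature}, Math. Ann. 284 (1989), 461--475.

\bibitem{CN} J. Cheeger and A. Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013), 965--990.

\bibitem{CF} A. Cucinotta and F. Fiorani, \emph{On the dimension of the singular set of perimeter minimizers in spaces with a two-sided Ricci curvature bound}, arXiv:2405.05775.

\bibitem{CM} A. Cucinotta and A. Mondino, \emph{A splitting theorem for manifolds with a convex boundary component and applications}, arXiv:2406.09784.

\bibitem{DeMasi} L. De Masi, \emph{Stratification of the single blow-up set for Radon measures}, arXiv:2512.20498.

\bibitem{Federer} H. Federer, \emph{The singular sets of area minimizing rectifiable currents with codimension one and of area minimizing flat chains modulo two with arbitrary codimension}, Bull. Amer. Math. Soc. 76 (1970), 767--771.

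\bibitem{FMS} F. Fiorani, A. Mondino and D. Semola, \emph{Monotonicity formula and stratification of the singular set of perimeter minimizers in RCD spaces}, arXiv:2307.06205.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{Giusti} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{HK} E. Heintze and H. Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 451--470.

\bibitem{KKLS} J. Kinnunen, R. Korte, A. Lorent and N. Shanmugalingam, \emph{Regularity of sets with quasiminimal boundary surfaces in metric spaces}, J. Geom. Anal. 23 (2013), 1607--1640; arXiv:1105.3058.

\bibitem{Liu} G. Liu, \emph{3-manifolds with nonnegative Ricci curvature}, Invent. Math. 193 (2013), 367--375.

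\bibitem{Mattila} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MS} A. Mondino and D. Semola, \emph{Weak Laplacian bounds and minimal boundaries in non-smooth spaces with Ricci curvature lower bounds}, arXiv:2107.12344.

\bibitem{Morgan02} F. Morgan, \emph{Area-minimizing surfaces in cones}, Comm. Anal. Geom. 10 (2002), 971--983.

\bibitem{Morgan04} F. Morgan, \emph{Regularity of area-minimizing surfaces in 3D polytopes and of invariant hypersurfaces in $\RR^n$}, arXiv:math/0404481.

\bibitem{Preiss} D. Preiss, \emph{Geometry of measures in $\RR^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) 125 (1987), 537--643.

\bibitem{Simon} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc. Centre Math. Anal. 3, Australian National University, 1983.

\bibitem{Wang} Y. Wang, \emph{Area-minimizing hypersurfaces in singular ambient manifolds}, arXiv:2406.18235.

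\bibitem{White} B. White, \emph{Stratification of minimal surfaces, mean curvature flows, and harmonic maps}, J. Reine Angew. Math. 488 (1997), 1--35.

\end{thebibliography}

\end{document}
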